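\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,tikz}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}

\def\kraj{\hfill\rule{6pt}{6pt}}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\gr{\mathop{\rm gr}\nolimits}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ka{\Bbbk}
\def\E{\mathcal{E}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\m{\mathsf{m}}
\def\ot{\otimes}

\title{On thick calculus for categorified quantum groups\\ of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Reidemeister 2 and 3 moves for thick strands in the categorified positive half of any symmetrizable quantum group, over any commutative ring, with closed formulas for all correction terms. We extend the moves to strands labelled by dimension vectors of an arbitrary quiver, and we find a complete set of relations for the resulting calculus. This gives a monoidal presentation of the quiver Schur algebras of every quiver.
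\end{abstract}

\noindent{\small \textbf{Keywords: } categorification; quantum groups; thick calculus; quiver Schur algebras}

\section{Introduction}

Following Lauda's work on $\mathfrak{sl}_2$ \cite{L}, Khovanov and Lauda \cite{KL} and Rouquier \cite{R} categorified the positive half of a quantum group by a diagrammatic monoidal category $\U^+$. Its relations depend on polynomials $Q_{ij}(u,v)$, one for each pair of distinct colors. The divided powers of the generators lift to the Karoubi envelope $\dot\U^+$, and the thick calculus of \cite{KLMS} allows one to compute with them directly.

For $\mathfrak{sl}_n$, where $Q_{ij}=u+v$ for adjacent colors, Sto\v si\'c \cite{St} proved thick versions of the Reidemeister 2 and 3 moves. The correction terms in his R3 move are given by Littlewood--Richardson coefficients, and they enter his description of the indecomposable objects for $\mathfrak{sl}_3$ \cite{St1}. It is natural to ask what these moves are in other types, and whether any further relations are needed.

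In this paper we answer both questions. For arbitrary $Q_{ij}$, every correction term in the thick R3 move is governed by the evaluation of one decorated digon (Theorem \ref{R3}). We prove this in a larger calculus, in which the thickness of a strand is a dimension vector of a quiver, with loops and multiple edges allowed. There we obtain R2 and R3 moves with no condition on the strands. We also show that four families of relations, one of which has the same coefficients as the R3 move, imply all the others (Theorem \ref{compl}). We consider only the positive half, so all strands point upwards.

The larger calculus is that of the quiver Schur algebras of Stroppel and Webster \cite{SW}. Generators, a basis and a faithful representation of these algebras are known \cite{SW,P,MM}. Prze\'zdziecki \cite{P} gives defining relations for the subalgebra generated by merges and splits when the quiver is $A_1$ or the Jordan quiver, and notes the difficulty of presenting the whole algebra even in these two cases. We are not aware of an earlier presentation for a general quiver. For one color there are presentations of the Schur category \cite{BEEO} and of its degenerate affine and affine versions \cite{SoW,BI,SSW}.

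Several of our tools come from these works. Our basis is that of \cite{SW,P}. Our spanning argument follows the pattern of \cite{BEEO,SoW,BI}, and the leading terms of our relations are colored analogues of the relations among Demazure operators in \cite{EKLP1}. The shuffle product is that of \cite{KS}, and our state sums are the usual fixed point localization. The main new ingredient is Lemma \ref{key}, which identifies the correction terms.

Sections \ref{sec2} and \ref{sec3} contain the definitions and the statements. Section \ref{sec4} introduces state sums, Section \ref{sec5} proves completeness, and Section \ref{sec6} proves the two moves. In Section \ref{sec7} we recover the formulas of \cite{St} and derive two further consequences.

\section{$U_q^+(\mathfrak g)$}\label{sec2}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with a finite set $I$ of \emph{colors}, and let $-d_{ij}$, $i\ne j$, be the off-diagonal entries of its Cartan matrix. The algebra $U_q^+(\mathfrak g)$ has generators $E_i$, $i\in I$, and relations
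\[
\sum_{r+s=d_{ij}+1}(-1)^rE_i^{(r)}E_jE_i^{(s)}=0,\qquad i\ne j,
\]
where $E_i^{(r)}$ is the quantum divided power.

Its categorification depends on a commutative ring $\ka$ and on polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\ka[u,v]$ for $i\neq j$. The choice in \cite{KL} is $Q_{ij}=u^{d_{ij}}+v^{d_{ji}}$ if $d_{ij}>0$, and $Q_{ij}=1$ otherwise. We allow arbitrary $\ka$ and $Q_{ij}$, and we suppress gradings.

\section{The categories $\dot\U^+$ and $\W$}\label{sec3}

Diagrams are read upwards. We write $DD'$ for $D$ placed on top of $D'$, and $D\ot D'$ for $D$ placed to the left of $D'$.

\subsection{The category $\dot\U^+$ and thick calculus}\label{thick}

The $\ka$-linear monoidal category $\U^+$ is generated by objects $\E_i$, dots $x:\E_i\to\E_i$ and crossings $\tau:\E_i\E_j\to\E_j\E_i$. Put $Q_{ii}=0$. The relations on $\E_i\E_j$ and on $\E_i\E_j\E_k$ are
\begin{gather*}
x_1\tau-\tau x_2=\tau x_1-x_2\tau=\delta_{ij},\qquad \tau^2=Q_{ij}(x_1,x_2),\\
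\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.
\end{gather*}
Let $\dot\U^+$ be its additive Karoubi envelope.

On $a$ strands of color $i$, let $D_a$ be the reduced diagram of the longest permutation, and let $\rho_a=x_1^{a-1}x_2^{a-2}\cdots x_{a-1}$. As in \cite{KLMS}, the thick strand $\E_i^{(a)}$ is the image of the idempotent $e_a=\rho_aD_a$. The merge $M_{a,b}:\E_i^{(a)}\E_i^{(b)}\to\E_i^{(a+b)}$ is $e_{a+b}$, and the split $S_{a,b}$ in the opposite direction is $(\rho_a\ot\rho_b)D_{a+b}$. A symmetric polynomial $f$ gives the thick dot $fe_a$. The thick crossing $X_{a,b}$ is $S_{b,a}M_{a,b}$ for equal colors, and is the cabled crossing composed with $e_a\ot e_b$ for different colors.

\subsection{Symmetric polynomials and decorations}

Fix arbitrary polynomials $p_{ij}(u,v)\in\ka[u,v]$ for all $i,j\in I$. For $i\ne j$ we put $Q_{ij}(u,v)=p_{ij}(u,v)p_{ji}(v,u)$. Every family $Q_{ij}$ from Section \ref{sec2} arises in this way with $p_{ii}=1$: order $I$, and take $p_{ij}=Q_{ij}$ and $p_{ji}=1$ for $i<j$.

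A \emph{thickness} is an element $a\in\N[I]$. We put $|a|=\sum_i a_i$ and compare thicknesses componentwise. An \emph{alphabet} $A$ is a finite set of colored variables. Its type $[A]\in\N[I]$ counts the variables of each color, and $AB$ denotes a disjoint union. Let $\Lambda_a$ be the ring of polynomials in an alphabet of type $a$ that are symmetric in each color, and let $\Lambda_{a_1,\dots,a_n}=\Lambda_{a_1}\ot\cdots\ot\Lambda_{a_n}$.

For variables $x,y$ of colors $i,j$, and for disjoint alphabets $A,B$, set
\[
\zeta(x,y)=\frac{p_{ij}(x,y)}{(x-y)^{\delta_{ij}}},\qquad \zeta(A,B)=\prod_{x\in A,\ y\in B}\zeta(x,y).
\]
Define $\mu_{a,b}:\Lambda_{a,b}\to\Lambda_{a+b}$ by
\[
\mu_{a,b}(f)(Y)=\sum_{Y=AB,\ [A]=a}f(A,B)\,\zeta(A,B).
\]
This is a polynomial, since it is obtained by applying a Demazure operator in each color to $f(A,B)\prod p_{ij}(x,y)$.

Consider families $G=(G_{k,l})_{k,l\in\N[I]}$, where $G_{k,l}(K,L)$ is symmetric in each color of $K$ and of $L$, with $[K]=k$ and $[L]=l$. We allow differences of equally colored variables in the denominators. The product
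\[
(G*G')(K_0,L_0)=\sum_{K_0=KK',\ L_0=LL'}G(K,L)\,G'(K',L')\,\zeta(K,K')\,\zeta(L',L)
\]
is associative, and its unit $1$ is concentrated at $(0,0)$. It is computed by applying $\mu$ in each of the two alphabets, so the polynomial families form a subalgebra. If $G_{0,0}=1$, then $G$ has the inverse $\sum_{n\ge0}(1-G)^{*n}$. This sum is finite in each component, and it is polynomial if $G$ is.

Let $\phi=(\phi_i(u))_{i\in I}$ be polynomials with coefficients in a commutative $\ka$-algebra, to which we extend scalars. Write $\phi(A)$ for the product of $\phi_i(x)$ over all $x\in A$, where $i$ is the color of $x$. The map $G\mapsto\widetilde G$ given by $\widetilde G(K,L)=\phi(L)G(K,L)$ is an algebra homomorphism. Define the polynomial families
\begin{equation}\label{defF}
\Theta^\phi_{k,l}(K,L)=\sum_{KL=TT',\ [T]=k}\phi(T)\,\zeta(T,T'),\qquad
\Omega_{k,l}=\delta_{kl}\,\Theta^1_{k,k},\qquad
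F^\phi=\Theta^\phi*\widetilde\Omega^{-1}.
\end{equation}
Note that $\Theta^\phi_{k,l}=\mu_{k,l}(\phi\ot1)$, that $F^\phi_{0,l}=1$, and that $F^\phi_{k,0}=\phi(K)$.

\begin{lemma}\label{key}
For all disjoint alphabets $K_0$ and $L_0$,
\[
\sum_{\substack{K_0=KK',\ L_0=LL'\\ [K']=[L']}}F^\phi(K,L)\,\phi(L')\,\zeta(K',L')\,\zeta(K,K')\,\zeta(L',L)=\phi(K_0)\,\zeta(K_0,L_0).
\]
\end{lemma}

\textbf{Proof:} Put $N(K,L)=\phi(K)\zeta(K,L)$. Put $C(K,L)=\zeta(K,L)$ and $C'(K,L)=\zeta(L,K)$ if $[K]=[L]$, and let both be zero otherwise. The claim is that $F^\phi*\widetilde C=N$.

In the sum defining $(N*\widetilde{C'})(K_0,L_0)$, substitute $T=KL'$ and $T'=K'L$. The condition $[K']=[L']$ becomes $[T]=[K_0]$, and the summand is
\[
\phi(K)\zeta(K,L)\cdot\phi(L')\zeta(L',K')\cdot\zeta(K,K')\zeta(L',L)=\phi(T)\zeta(T,T').
\]
Hence $N*\widetilde{C'}=\Theta^\phi$. The components with $k=l$ of this identity for $\phi=1$ give $C*C'=\Omega$. Since $C$, $C'$ and $\Omega$ are invertible, $C'*\Omega^{-1}*C=1$. Therefore
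$F^\phi*\widetilde C=N*\widetilde{C'}*\widetilde\Omega^{-1}*\widetilde C=N$. \kraj\\

If $\Omega_{m,m}=0$ for all nonzero $m\le k,l$, then $F^\phi_{k,l}=\Theta^\phi_{k,l}$. The polynomial $\Omega_{m,m}$ has degree at most $\sum_{i,j}m_im_j\deg p_{ij}-\sum_im_i^2$. Consequently,
\begin{equation}\label{simple}
F^\phi_{k,l}=\Theta^\phi_{k,l}\quad\textrm{if $k$ and $l$ involve only one color $i$, and $p_{ii}=1$.}
\end{equation}
In the same way, $F^\phi=\Theta^\phi$ when $p_{ij}=(u-v)^{h_{ij}}$ and $h_{ij}$ counts the arrows from $i$ to $j$ in a Dynkin quiver.

We write $P(k)$ for the set of partitions with at most $k$ parts, $\pi_\alpha$ for Schur polynomials, and $c^\nu_{\alpha\beta}$ for Littlewood--Richardson coefficients; see \cite{Mac}.

\subsection{The category $\W$}

The objects of the strict $\ka$-linear monoidal category $\W$ are finite sequences of thicknesses, from which zero entries may be deleted. Its morphisms are generated by merges, splits and dots,
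\[
M_{a,b}:(a,b)\to(a+b),\qquad S_{a,b}:(a+b)\to(a,b),\qquad f:(a)\to(a)\quad(f\in\Lambda_a).
\]
If $a=0$ or $b=0$, the merge and the split are identities. We define the crossing by $X_{a,b}=S_{b,a}M_{a,b}$. For $k\le a$, $l\le b$ and $g(K,U,V,L)\in\Lambda_{k,a-k,b-l,l}$, we define
\[
H_{k,l}(g)=(M_{k,b-l}\ot M_{a-k,l})\,(1\ot X_{a-k,b-l}\ot1)\,g\,(S_{k,a-k}\ot S_{b-l,l}).
\]
The four alphabets of $g$ sit on the marked edges:
\begin{center}
\begin{tikzpicture}[scale=0.55]
\draw[thick] (0,-2)--(0.6,-1.4)--(0.6,1.4)--(0,2) (5,-2)--(4.4,-1.4)--(4.4,1.4)--(5,2)
 (0.6,-1.4)--(4.4,1.4) (4.4,-1.4)--(0.6,1.4);
\fill (0.6,-0.6) circle (3pt) (4.4,-0.6) circle (3pt) (1.55,-0.7) circle (3pt) (3.45,-0.7) circle (3pt);
\draw (0.1,-0.6) node {$\scriptstyle K$} (4.9,-0.6) node {$\scriptstyle L$}
 (1.85,-1.1) node {$\scriptstyle U$} (3.15,-1.1) node {$\scriptstyle V$}
 (0.25,0.6) node {$\scriptstyle k$} (4.7,0.6) node {$\scriptstyle l$}
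 (0,-2.3) node {$\scriptstyle a$} (5,-2.3) node {$\scriptstyle b$}
 (0,2.35) node {$\scriptstyle b+k-l$} (5,2.35) node {$\scriptstyle a-k+l$};
\end{tikzpicture}
\end{center}
Sums of such diagrams always range over $0\le k\le a$ and $0\le l\le b$. The relations of $\W$ are the following.
\begin{itemize}
\item[(W1)] Dots give an algebra homomorphism $\Lambda_a\to\Hom(a,a)$. For $f\in\Lambda_{a+b}$ we have $fM_{a,b}=M_{a,b}f(AB)$ and $S_{a,b}f=f(AB)S_{a,b}$.
\item[(W2)] Merges are associative and splits are coassociative.
\item[(W3)] $M_{a,b}\,f\,S_{a,b}=\mu_{a,b}(f)$ for $f\in\Lambda_{a,b}$.
\item[(W4)] For $a+b=a'+b'$ and $\phi_i(u)=1+t_iu$,
\[
(\phi\ot1)\,S_{a',b'}M_{a,b}=\sum_{k-l=a'-b}H_{k,l}\big(F^\phi_{k,l}(K,L)\,\phi(V)\big),
\]
where we equate the coefficients of each monomial in the indeterminates $t_i$.
\end{itemize}

Let $\underline a=(a_s)$ and $\underline b=(b_r)$ be objects. Let $\m=(m_{rs})$ be a matrix of thicknesses with column sums $a_s$ and row sums $b_r$, and put $\Lambda_\m=\bigotimes_{r,s}\Lambda_{m_{rs}}$. For $f\in\Lambda_\m$, the \emph{standard diagram} $D_\m(f):\underline a\to\underline b$ is built in four steps. Split each $a_s$ into $m_{1s},m_{2s},\dots$. Decorate these strands by $f$. Reorder them row by row, using any fixed reduced product of crossings. Finally, merge $m_{r1},m_{r2},\dots$ into $b_r$.

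\subsection{Thick moves and completeness}

\begin{theorem}[Thick R2 Move]\label{R2}
For all thicknesses $a,b$ we have in $\W$
\[
X_{b,a}X_{a,b}=\sum_{k-l=a-b}H_{k,l}\big(F^1_{k,l}(K,L)\,\mu_{b,a}(1)(KUVL)\big).
\]
If $a$ and $b$ have no color in common, this is the identity decorated by $\zeta(A,B)\zeta(B,A)$. In particular, on $\E_i^{(a)}\E_j^{(b)}$ in $\dot\U^+$, with $i\ne j$, it is $\prod_{x\in A,\,y\in B}Q_{ij}(x,y)$.
\end{theorem}

To state the R3 move, we insert a third strand of thickness $c$ into $H_{k,l}$, passing to the right of the crossing. For $g(K,Z,L)\in\Lambda_{k,c,l}$ put
\begin{gather*}
R_{k,l}(g)=(M_{k,b-l}\ot1\ot M_{a-k,l})\,(1\ot J\ot1)\,g\,(S_{k,a-k}\ot1\ot S_{b-l,l}),\\
J=(1\ot X_{a-k,c})(X_{a-k,b-l}\ot1)(1\ot X_{c,b-l}).
\end{gather*}
For $a+b=a'+b'$ we consider the relation
\begin{equation}\label{main}
(X_{c,a'}\ot1)(1\ot S_{a',b'}M_{a,b})(X_{a,c}\ot1)=\sum_{k-l=a'-b}R_{k,l}(g_{k,l}).
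\end{equation}
In pictures, with the strand $c$ dashed and $g_{k,l}$ placed on the three dots, it reads
\[
\begin{tikzpicture}[scale=0.5,baseline=-2pt]
\draw[thick] (0,-2)--(2,-0.6)--(4,-2) (2,-0.6)--(2,0.6) (0,2)--(2,0.6)--(4,2);
\draw[thick,dashed] (2,-2)--(0.8,0)--(2,2);
\draw (0,-2.35) node {$\scriptstyle a$} (2,-2.35) node {$\scriptstyle c$} (4,-2.35) node {$\scriptstyle b$}
 (0,2.4) node {$\scriptstyle a'$} (4,2.4) node {$\scriptstyle b'$};
\end{tikzpicture}
\quad=\sum_{k-l=a'-b}\quad
\begin{tikzpicture}[scale=0.5,baseline=-2pt]
\draw[thick] (0,-2)--(0.6,-1.4)--(0.6,1.4)--(0,2) (5,-2)--(4.4,-1.4)--(4.4,1.4)--(5,2)
 (0.6,-1.4)--(4.4,1.4) (4.4,-1.4)--(0.6,1.4);
\draw[thick,dashed] (2.5,-2)--(3.5,0)--(2.5,2);
\fill (0.6,-0.4) circle (3.5pt) (4.4,-0.4) circle (3.5pt) (2.75,-1.5) circle (3.5pt);
\draw (0,-2.35) node {$\scriptstyle a$} (2.5,-2.35) node {$\scriptstyle c$} (5,-2.35) node {$\scriptstyle b$}
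 (0,2.4) node {$\scriptstyle a'$} (5,2.4) node {$\scriptstyle b'$}
 (0.25,0.6) node {$\scriptstyle k$} (4.7,0.6) node {$\scriptstyle l$};
\end{tikzpicture}
\]
For $a'=b$ the left-hand side and the summand $k=l=0$ are the two sides of the Reidemeister 3 move.

\begin{theorem}[Thick R3 Move]\label{R3}
{\rm(a)} In $\dot\U^+$, let the strands $a,b$ have color $i$ and the strand $c$ have color $j\ne i$. Write $\prod_{z\in Z}Q_{ij}(u,z)=\sum_n\varphi_nu^n$, with $\varphi_n=0$ for $n<0$. Then {\rm(\ref{main})} holds with
\begin{align}
g_{k,l}&=\sum_{KL=TT',\ |T|=k}\ \frac{\prod_{x\in T,\,z\in Z}Q_{ij}(x,z)}{\prod_{x\in T,\,y\in T'}(x-y)}\label{digon}\\
&=\sum_{\nu\in P(k)}\det[\varphi_{\nu_r+l-r+s}]_{r,s=1}^k\ \sum_{\alpha,\beta}c^\nu_{\alpha\beta}\,\pi_\alpha(K)\,\pi_\beta(L),\label{schur}
\end{align}
and with no other choice of the $g_{k,l}$. If $\ka$ is a domain and $Q_{ij}\ne0$ has degree $d$ in $u$, then the summand $(k,l)$ vanishes exactly when $k>0$ and $l>cd$.

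{\rm(b)} In $\W$, suppose that $c$ has no color in common with $a+b$. For the colors $i$ of $a+b$, put $\phi_i(u)=\prod_{z\in Z}Q_{ij}(u,z)$, where $j$ is the color of $z$. Then {\rm(\ref{main})} holds with $g_{k,l}=F^\phi_{k,l}$, and with no other choice.

{\rm(c)} In $\W$, for arbitrary thicknesses $a,b,c$,
\begin{align*}
&(X_{c,b}\ot1)(1\ot X_{a,b})(X_{a,c}\ot1)-(1\ot X_{a,c})(X_{a,b}\ot1)(1\ot X_{c,b})\\
&\qquad=\sum_{0\ne m\le a,b}\Big[(1\ot S_{c,a})\,H_{m,m+c}(F^1_{m,m+c})\,(1\ot M_{c,b})\\
&\qquad\qquad\qquad\qquad-(S_{b,c}\ot1)\,H_{m+c,m}(F^1_{m+c,m})\,(M_{a,c}\ot1)\Big].
\end{align*}
\end{theorem}

\begin{theorem}[Completeness]\label{compl}
{\rm(a)} For every $\ka$ and all $p_{ij}$, the maps $f\mapsto D_\m(f)$ give an isomorphism $\bigoplus_\m\Lambda_\m\cong\Hom_\W(\underline a,\underline b)$.

{\rm(b)} The category $\W$ acts on the rings $\Lambda_{\underline a}$, with dots acting by multiplication, splits by inclusion, and merges by $\mu$. This action is faithful if $\ka$ is a domain and all $p_{ij}$ are nonzero.

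{\rm(c)} Suppose that all $p_{ii}=1$. Then $ai\mapsto\E_i^{(a)}$ identifies the full subcategory of $\W$ on sequences of one-colored strands with the full subcategory of $\dot\U^+$ on products of divided powers. It matches dots, merges, splits and crossings with those of Section \ref{thick}.
\end{theorem}

Take any quiver with $h_{ij}$ arrows from $i$ to $j$, and let $p_{ij}=(u-v)^{h_{ij}}$ and $\ka=\mathbb C$. By \cite[Theorems A and B]{P}, its quiver Schur algebras act faithfully on the rings $\Lambda_{\underline a}$, and up to sign conventions they are generated by the operators in (b). So (W1)--(W4) present these algebras.

\section{State sums}\label{sec4}

Fix an alphabet $Y$. A \emph{state} of an object $\underline a$ with $\sum a_s=[Y]$ is an ordered decomposition $\underline A=(A_s)$ of $Y$ with $[A_s]=a_s$. A \emph{path} through a diagram $D$ assigns an alphabet to each edge so that every generic horizontal section is a state. Thus at each vertex one alphabet is the union of the other two. The \emph{value} of a path is the product of $\zeta(A,B)$ over all merges with incoming alphabets $A,B$, and of $f(A)$ over all dots.

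Let $\langle\underline B|D|\underline A\rangle$ be the sum of the values of all paths from $\underline A$ to $\underline B$. These matrices multiply under composition.

\begin{lemma}\label{states}
The state sums of the two sides agree in {\rm(W1)--(W3)}, in {\rm(W4)} for arbitrary $\phi$, and in {\rm(\ref{main})} under the hypotheses and with the coefficients of Theorem \ref{R3}{\rm(b)}.
\end{lemma}

\textbf{Proof:} For (W1)--(W3) this follows from the definitions and from the multiplicativity of $\zeta$ in each argument.

For (W4), fix a bottom state $(A,B)$ and a top state $(A',B')$. Put
\begin{equation}\label{four}
K_0=A\cap A',\qquad U_0=A\cap B',\qquad V_0=B\cap A',\qquad L_0=B\cap B',
\end{equation}
and $\omega=\zeta(K_0,V_0)\zeta(U_0,V_0)\zeta(U_0,L_0)$. The unique path through $S_{a',b'}M_{a,b}$ has value $\zeta(A,B)=\omega\,\zeta(K_0,L_0)$.

A path through $H_{k,l}$ is determined by the alphabets $K\subset K_0$ and $L\subset L_0$ on the two vertical edges. Write $K_0=KK'$ and $L_0=LL'$. Since $[K_0]-[L_0]=a'-b$, the condition $k-l=a'-b$ means $[K']=[L']$. The crossing goes from $(K'U_0,V_0L')$ to $(K'V_0,U_0L')$. The three merges contribute
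\[
\zeta(K'U_0,V_0L')\,\zeta(K,K'V_0)\,\zeta(U_0L',L)=\omega\,\zeta(K',L')\,\zeta(K,K')\,\zeta(L',L).
\]
The dots contribute $\phi(V_0)\phi(K_0)$ on the left of (W4), and $\phi(V_0)F^\phi(K,L)\phi(L')$ on the right. So the required equality is Lemma \ref{key} multiplied by $\omega\,\phi(V_0)$.

In (\ref{main}), the strand $c$ always carries the set $Z$ of all variables of its colors. The paths are therefore the same as before. The two crossings with this strand contribute
\begin{align*}
\zeta(A,Z)\,\zeta(Z,A')&=\zeta(U_0,Z)\,\zeta(Z,V_0)\,\phi(K_0)&&\textrm{on the left,}\\
\zeta(Z,V_0L')\,\zeta(U_0L',Z)&=\zeta(U_0,Z)\,\zeta(Z,V_0)\,\phi(L')&&\textrm{on the right.}
\end{align*}
So the required equality is Lemma \ref{key} multiplied by $\omega\,\zeta(U_0,Z)\,\zeta(Z,V_0)$. \kraj\\

A relation applied inside a larger diagram affects only the part of each path that lies in that region. Hence state sums are well defined on $\W$. The action in Theorem \ref{compl}(b) is then given by
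\begin{equation}\label{action}
(Df)(\underline B)=\sum_{\underline A}\langle\underline B|D|\underline A\rangle\,f(\underline A).
\end{equation}

\section{Proof of Theorem \ref{compl} - Completeness}\label{sec5}

\subsection{Standard diagrams span}\label{span}

Give $M_{a,b}$ and $S_{a,b}$ the \emph{weight} $|a||b|$, and give dots weight zero. Filter $\W$ by the spans of diagrams of weight at most $n$. By induction on the weight, it suffices to show that standard diagrams span the associated graded category $\gr\W$. Relations (W1) and (W2) are homogeneous, so they hold there.

\begin{lemma}\label{graded}
The following hold in $\gr\W$ for nonzero $a,b$.
\begin{itemize}
\item[\rm(i)] $M_{a,b}fS_{a,b}=0$ for all $f\in\Lambda_{a,b}$.
\item[\rm(ii)] $S_{a',b'}M_{a,b}$ equals $H_{k,0}(1)$ if $a'-b=k\ge0$, equals $H_{0,l}(1)$ if $b-a'=l\ge0$, and is zero otherwise.
\item[\rm(iii)] Dots slide through crossings.
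\item[\rm(iv)] Merges and splits slide through crossings (pitchfork relations).
\item[\rm(v)] $X_{b,a}X_{a,b}=0$, and crossings satisfy the braid relation.
\end{itemize}
\end{lemma}

\textbf{Proof:} Part (i) follows from (W3). Adding up the weights of the vertices shows that the weight of $H_{k,l}$ is that of $S_{a',b'}M_{a,b}$ minus $2|k||l|$. So only the terms of (W4) with $k=0$ or $l=0$ survive in $\gr\W$. Setting all $t_i=0$ gives (ii).

Taking $a'=b$ gives $(\phi\ot1)X_{a,b}=X_{a,b}(1\ot\phi)$. By (W1), $\phi\ot\phi$ commutes with $X_{a,b}$. Since $\phi$ is invertible as a power series in the $t_i$, we also get $(1\ot\phi)X_{a,b}=X_{a,b}(\phi\ot1)$. The coefficients of $\phi(A)$ generate $\Lambda_{[A]}$, which proves (iii).

By (W2) and (ii),
\begin{align*}
X_{a+b,c}(M_{a,b}\ot1)&=S_{c,a+b}M_{a,b+c}(1\ot M_{b,c})\\
&=(1\ot M_{a,b})(X_{a,c}\ot1)(1\ot S_{c,b}M_{b,c})\\
&=(1\ot M_{a,b})(X_{a,c}\ot1)(1\ot X_{b,c}).
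\end{align*}
Both (W2) and (ii) are invariant under horizontal and vertical reflection, so the other three pitchfork relations follow.

Finally, $X_{b,a}X_{a,b}$ contains a digon, so it vanishes by (i). The braid relation is obtained from (iv) by sliding the third strand past the merge and the split that make up a crossing. \kraj\\

Let $\mathcal M,\mathcal X,\mathcal D,\mathcal S$ be the spans of the diagrams made only of merges, crossings, dots and splits, respectively. By (W1), (iii) and (iv), we have
\[
\mathcal{DM}\subset\mathcal{MD},\quad \mathcal{DX}\subset\mathcal{XD},\quad \mathcal{SD}\subset\mathcal{DS},\quad \mathcal{XM}\subset\mathcal{MX},\quad \mathcal{SX}\subset\mathcal{XS}.
\]

Next, a single split placed on top of a merge of $n$ strands lies in $\mathcal{MXS}$. This is clear for $n=1$. For $n>1$, write the merge as $M_{a,b}(M'\ot1)$, where $M'$ merges $n-1$ strands, and apply (ii). The result is zero or has at most one split on top of $M'$. By induction it lies in $\mathcal{MX}\mathcal{MXS}\subset\mathcal{MXS}$.

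It follows that $\mathcal{MXDS}$ is closed under placing any generator on top. So $\gr\W$ is spanned by diagrams $MX_wfS$, where $M$ consists of merges, $S$ of splits, $f$ of dots, and $X_w$ of crossings. By (v) and the word property of symmetric groups, a product of crossings is zero unless it is reduced, and then it depends only on its permutation $w$.

The splits group the intermediate strands into bottom blocks, and the merges group them into top blocks. Suppose that two neighbors in a bottom block cross. Then $w$ has a reduced diagram beginning with their crossing. By (W2), our diagram contains $X_{a,b}f'S_{a,b}$, which is zero by (i). The same argument applies at the top. We may thus assume that no two strands of a block cross. The strands going from a given bottom block to a given top block are then consecutive at both ends.

If there are at least two such strands, choose two neighbors among them, and a reduced diagram for $w$ in which they run in parallel. By (W2) we may merge them first and split them last. By (iv) their merge slides down to form a decorated digon, so the diagram is zero. The diagrams that remain are standard, as required.

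\subsection{Standard diagrams are independent}\label{indep}

Assume first that $\ka$ is a domain and that all $p_{ij}\ne0$. For a state $\underline A$, let $\epsilon_{\underline A}(x,y)$ be $-1$, $0$ or $1$ according as the alphabet containing $x$ is to the left of, equal to, or to the right of the one containing $y$. Define a distance between states by
\[
d(\underline A,\underline B)=\sum_{\{x,y\}\subset Y}|\epsilon_{\underline A}(x,y)-\epsilon_{\underline B}(x,y)|.
\]
Along a path, a merge or a split moves the state by a distance equal to its weight. A crossing moves it by its weight minus $2|K_0||L_0|$, in the notation (\ref{four}), and here $[K_0]=[L_0]$. Call a path \emph{straight} if $K_0=L_0=\emptyset$ at each crossing, so that each crossing just exchanges its two alphabets.

Let $w(\m)$ be the weight of $D_\m$. By the triangle inequality, a path through $D_\m$ from $\underline A$ to $\underline B$ satisfies $d(\underline A,\underline B)\le w(\m)$, and equality forces it to be straight. A straight path exists exactly when $[B_r\cap A_s]=m_{rs}$ for all $r,s$, and it is then unique. Each $\epsilon(x,y)$ changes monotonically along it, so in this case $d(\underline A,\underline B)=w(\m)$.

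Consider a sum $D=\sum D_\m(f_\m)$ in which not all $f_\m$ are zero. Choose $\m$ of maximal weight with $f_\m\ne0$, and choose states with $[B_r\cap A_s]=m_{rs}$. Only the straight path through $D_\m$ contributes to $\langle\underline B|D|\underline A\rangle$. Its value is $f_\m$, evaluated on the alphabets $B_r\cap A_s$, times a product of factors $\zeta(x,y)$. This is nonzero.

This proves (a) in the present case, and shows that morphisms are determined by their state sums. The evaluations $f\mapsto f(\underline A)$ are distinct ring homomorphisms to a field, so they are linearly independent by Dedekind's lemma. Part (b) now follows from (\ref{action}).

In general, let $\ka_0$ be a polynomial ring over $\Z$ whose indeterminates serve as the coefficients of the $p_{ij}$, up to a sufficiently large degree. The rings $\Lambda_a$ and the relations (W1)--(W4) commute with the base change $\ka_0\to\ka$. So $\W$ over $\ka$ is obtained from $\W$ over $\ka_0$ by base change, and (a) holds for every $\ka$.

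We shall use the following consequence. An identity whose state sums agree for generic coefficients holds in $\W$ over $\ka_0$, and hence over every $\ka$. This remains true if we adjoin generic coefficients for $\phi$, or keep $p_{ii}=1$ and make only the other $p_{ij}$ generic. In particular, by Lemma \ref{states}, (W4) holds in $\W$ for arbitrary $\phi$.

\subsection{Comparison with $\dot\U^+$}

Let all $p_{ii}=1$. By the last paragraph, we may check identities in the action (\ref{action}). The thin crossing $X_{i,i}$ acts by $(1-s)/(x_1-x_2)$, where $s$ is the transposition. For $i\ne j$, the crossing $X_{i,j}$ multiplies by $p_{ij}(x_1,x_2)$ and then transposes the variables. This is the usual polynomial representation of $\U^+$ \cite{KL,R}, so we get a monoidal functor $\U^+\to\W$.

The morphisms of $\U^+$ are spanned by the diagrams $\tau_wf$, with $f$ a monomial and one reduced word chosen for each permutation $w$ \cite{KL,R}. These go to a basis by (a). So the functor is fully faithful.

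Let $\sigma_a$ split the strand $ai$ into $a$ thin strands, and let $\kappa_a$ merge them. The morphism $\kappa_a$ acts by $f\mapsto\sum_{w\in S_a}w\big(f/\prod_{r<s}(x_r-x_s)\big)$, which is the longest Demazure operator. Hence $\sigma_a\kappa_a=D_a$ and $\kappa_a\rho_a\sigma_a=1$. So $\rho_a\sigma_a$ and $\kappa_a$ identify the strand $ai$ with the image of $e_a$.

Under this identification, (W1) and (W2) turn $f$, $M_{a,b}$ and $S_{a,b}$ into $fe_a$, $e_{a+b}$ and $(\rho_a\ot\rho_b)D_{a+b}$. For different colors, both $X_{a,b}$ and the cabled crossing multiply by $\zeta(A,B)$ and exchange the alphabets, so they correspond too. This proves (c). \kraj

\section{Proof of Theorems \ref{R2} and \ref{R3} - Thick R2 and R3 moves}\label{sec6}

\textbf{Thick R2 move.} By (W3) and (W1),
\[
X_{b,a}X_{a,b}=S_{a,b}\,\mu_{b,a}(1)\,M_{a,b}=S_{a,b}M_{a,b}\;\mu_{b,a}(1)(AB).
\]
Apply (W4) with $\phi=1$ and move the dot up through the splits. This gives the general formula.

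If $a$ and $b$ have no common color, the only term has $k=a$ and $l=b$. In it, $F^1_{a,b}=\zeta(A,B)$ and $\mu_{b,a}(1)=\zeta(B,A)$. The statement about $\dot\U^+$ follows from Theorem \ref{compl}(c). \kraj\\

\textbf{Thick R3 move.} The identity in (b) follows from Lemma \ref{states} and the last paragraph of Section \ref{indep}. For a suitable choice of reduced words, the $R_{k,l}(g)$ are standard diagrams belonging to different matrices. So Theorem \ref{compl}(a) gives uniqueness, and shows that $R_{k,l}(g)=0$ only if $g=0$.

By Theorem \ref{compl}(c) and (\ref{simple}), part (b) gives (a) with the coefficients (\ref{digon}). To obtain (\ref{schur}), let $T=\{x_1,\dots,x_k\}$ and expand
\[
\phi(T)\prod_{r<s}(x_r-x_s)=\det[x_r^{k-s}\phi_i(x_r)]
\]
by the Cauchy--Binet formula. This gives
\[
\phi(T)=\sum_{\lambda\in P(k)}\det[\varphi_{\lambda_r-r+s}]\,\pi_\lambda(T).
\]
By Laplace expansion, $\mu_{k,l}(\pi_\lambda\ot1)$ is the alternant with exponents
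\[
\lambda_1+k-1,\ \dots,\ \lambda_k,\ l-1,\ \dots,\ 1,\ 0,
\]
divided by the Vandermonde determinant. If $k>0$ and $\lambda_k<l$, two exponents coincide and we get zero. Otherwise we get $\pi_\nu(KL)$, where $\nu_r=\lambda_r-l$. Since $\pi_\nu(KL)=\sum c^\nu_{\alpha\beta}\pi_\alpha(K)\pi_\beta(L)$, formula (\ref{schur}) follows.

Under the last hypotheses of (a), $\phi_i$ has degree $cd$. We have $g_{0,l}=1$, so let $k>0$. If $l>cd$, the first row of each determinant in (\ref{schur}) is zero. If $l\le cd$, take $\nu=((cd-l)^k)$. The matrix is then triangular, so the coefficient of $\pi_\nu(KL)$ is $\varphi_{cd}^k\ne0$. This completes (a).

For (c), merge the three strands $a,c,b$ into one and split the result into $b,c,a$. By (W2), this morphism can be written in two ways:
\[
(S_{b,c}\ot1)\,S_{b+c,a}M_{a+c,b}\,(M_{a,c}\ot1)=(1\ot S_{c,a})\,S_{b,c+a}M_{a,c+b}\,(1\ot M_{c,b}).
\]
Expand the middle of each side by (W4) with $\phi=1$. On the left we get the terms $H_{m+c,m}$, and on the right the terms $H_{m,m+c}$, with $0\le m\le a,b$. For $m=0$ the decorations are $1$, and
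\[
H_{c,0}(1)=(M_{c,b}\ot1)(1\ot X_{a,b})(S_{c,a}\ot1),\qquad
H_{0,c}(1)=(1\ot M_{a,c})(X_{a,b}\ot1)(1\ot S_{b,c}).
\]
Together with the outer merges and splits, these are the two triple crossings in (c). Moving the other terms to one side gives the claim. \kraj

\section{Additional thick relations}\label{sec7}

We first specialize to $Q_{ij}=u+v$. Then $\varphi_n=\varepsilon_{c-n}(Z)$ is an elementary symmetric polynomial. The determinant in (\ref{schur}) vanishes unless $\nu$ fits in the rectangle $((c-l)^k)$. In that case, reverse the order of its rows and columns and use the dual Jacobi--Trudi formula. We get $\pi_{\bar\gamma}(Z)$, where $\gamma$ is the complement of $\nu$ in the rectangle and $\bar\gamma$ is its conjugate. Thus, for $l\le c$,
\[
g_{k,l}=\sum_{\alpha,\beta,\gamma}c^{((c-l)^k)}_{\alpha\beta\gamma}\,\pi_\alpha(K)\,\pi_\beta(L)\,\pi_{\bar\gamma}(Z),
\]
with the triple Littlewood--Richardson coefficient. The case $k=l$ is the thick R3 move of \cite{St}. The cases $k<l$ and $k>l$ are the two formulas of \cite[Section 6]{St}.

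In other types more terms appear. For $Q_{ij}=u^2+v$ and $c=1$ we find $g_{1,1}=x+y$, where $K=\{x\}$ and $L=\{y\}$, and $g_{2,2}=1$. So a thin strand already creates vertical edges of thickness two.

The next result shows that the thick moves complete the relations of the ordinary thick calculus, without reference to strands of mixed color.

\begin{proposition}
The full subcategory of $\W$ on sequences of one-colored strands is generated by one-colored dots, merges and splits, and by crossings of differently colored strands. The following relations are a complete set:
\begin{itemize}
\item {\rm(W1)--(W4)} for each color;
\item dot slides, pitchfork relations and the thick R2 move, for crossings of different colors;
\item the move {\rm(\ref{main})} with $a'=b$, for colors $i,j,i$;
\item the braid relation, for three different colors.
\end{itemize}
In particular, these relations present the thick calculus of $\dot\U^+$.
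\end{proposition}

\textbf{Proof:} In a state sum, a crossing of different colors exchanges the alphabets and contributes $\zeta(A,B)$. So the dot slides, the pitchfork relations and the braid relation hold in $\W$. The other relations have been established above.

In the category defined by this list, give the new crossing $X_{a,b}$ weight $2|a||b|$. The right-hand side of the R2 move has weight zero, and the terms of (\ref{main}) with $k=l>0$ have smaller weight than the left-hand side. The braid relations for colors $i,i,j$ and $j,i,i$ follow from the pitchfork relations. Thus Lemma \ref{graded} holds in the associated graded category, and the argument of Section \ref{span} shows that standard diagrams span. Their images in $\W$ are independent by Theorem \ref{compl}(a). \kraj\\

Finally, the same digon moves an arbitrary dot through a thick edge.

\begin{proposition}\label{leib}
In $\dot\U^+$, for strands of one color and any $f\in\Lambda_{a',b'}$,
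\[
f\,S_{a',b'}M_{a,b}=\sum_{k-l=a'-b}H_{k,l}(f_{k,l}),\qquad
f_{k,l}=\sum_{KL=TT',\ |T|=k}\frac{f(TV,UT')}{\prod_{x\in T,\,y\in T'}(x-y)}.
\]
\end{proposition}

\textbf{Proof:} For $f=\phi\ot1$ this is (W4) for arbitrary $\phi$, combined with (\ref{simple}). When $\phi$ has generic coefficients, the monomial symmetric polynomials occur as the coefficients of $\phi(A')$. So the formula holds for all $f\in\Lambda_{a'}\ot1$. Both sides are $\Lambda_{a+b}$-linear in $f$ by (W1), and $\Lambda_{a'}\ot1$ spans $\Lambda_{a',b'}$ over $\Lambda_{a+b}$. \kraj\\

For $a'=b$, the morphism $X_{a,b}$ acts as the Demazure operator of a cabled crossing. Proposition \ref{leib} then gives a closed formula for the correction terms in the atomic Leibniz rule for symmetric groups. Elias, Ko, Libedinsky and Patimo \cite{EKLP2} proved that these terms exist and computed them on a set of generators. They posed their explicit description, for general Coxeter groups, as a problem.

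\end{document}
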